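\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{A short proof that the 3-dimensional torus needs 15 vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using only textbook algebraic topology and elementary counting, we give a short proof of the theorem of Lee, Lim, and Nevo that every triangulation of the $3$-dimensional torus has at least $15$ vertices.
\end{abstract}

\maketitle

\section{Introduction and main result}

The smallest triangulations are known for only a few manifolds of dimension above two; see Lutz's survey~\cite{Lutz}.
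For surfaces, Heawood's count~\cite{Heawood} bounds the number of vertices in terms of the Euler characteristic, and for the $2$-torus it gives the sharp value seven.
For the $3$-torus $T^3$, K\"uhnel and Lassmann~\cite{KL84} found a triangulation on $15$ vertices, which Lutz conjectured to be vertex-minimal~\cite[Conjecture~22]{Lutz}.
An edge inequality of Novik and Swartz~\cite{NS} rules out twelve or fewer vertices, and Lim~\cite{Lim} ruled out thirteen.
Lee, Lim, and Nevo~\cite{LLN} then settled the question.

\begin{theoremA}[Lee--Lim--Nevo]\label{thm:A}
The torus $T^3$ has a simplicial triangulation with $15$ vertices, and none with fewer.
\end{theoremA}

This paper gives a simpler proof.
We keep the plan of~\cite{LLN}, the only earlier proof we know: split the vertices of a $14$-vertex triangulation into two halves, apply duality, and sum Euler characteristics over all splittings.
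The duality step and the final sum are taken from there, and are proved again below.
The three steps that carry the difficulty are replaced by direct arguments.

\begin{enumerate}
\item To recognize the seven-vertex torus, \cite{LLN} uses classifying spaces and the classification of fundamental groups of seven-vertex complexes by Govc, Marzantowicz, Michalak, and Pave\v{s}i\'c~\cite{GMMP}.
We apply Heawood's count to one $2$-cycle.
\item To exclude two complementary tori, \cite{LLN} cuts the vertex links along Jordan curves and estimates the sizes of contractible pieces.
We count one type of tetrahedron in two ways.
\item To control disconnected subgraphs, \cite{LLN} limits the number of missing edges by the Novik--Swartz inequality and then estimates components of sizes one, two, and three separately.
We use a single count, valid for any number of missing edges, so the Novik--Swartz inequality is not needed.
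\end{enumerate}

These arguments have precedents.
Borghini and Minian~\cite{BM} used cup products to extend Heawood's count to complexes homotopy equivalent to a surface.
The tetrahedra counted in (2) correspond to the quadrilaterals of a slicing, as studied by Spreer~\cite{Spreer}.
The idea behind (3), bounding numbers of components by means of a vertex ordering, appears in work of Codenotti, Santos, and Spreer~\cite[Section~3]{CSS}.
We do not rely on the results of any of these papers.

\medskip
\textbf{Proof sketch.}
Let $K$ be a triangulation of $T^3$ with $14$ vertices and $q$ missing edges.
If some seven vertices do not carry all of $H_1(T^3;\Q)$, then they and the other seven vertices both span tori.
This requires $56$ edges between the two halves, and only $49$ are available.
So every seven-element set carries $H_1(T^3;\Q)$, and duality bounds the Euler characteristic of each half by $-2$ plus a correction for disconnectedness.
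Summed over all halves, the Euler characteristics give $252q-6468$, while the bounds give at most $252q-6864$.

\subsection*{Organization of the paper}
Section~2 contains the duality statement and the three arguments listed above.
Theorem~\ref{thm:A} is deduced in Section~3.
Section~4 records the other manifolds to which the proof applies.

\subsection*{Use of AI}
This paper, including its proofs, was produced by an AI model.
No step depends on machine computation.

\section{Induced subcomplexes and duality}

We work over $\Q$ throughout.
For a complex $X$, let $f_i(X)$ be its number of $i$-faces, $\beta_i(X)$ its Betti numbers, and $c(X)$ its number of components.
By a \emph{seven-vertex torus} we mean a triangulated $2$-torus with $f$-vector $(7,21,14)$.
Its graph is complete, so the link of each vertex is a cycle through the other six.

From now on $K$ is a triangulation of $T^3$ with vertex set $V$, and $K[U]$ is the subcomplex induced on $U\subseteq V$.
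As in every closed connected $3$-manifold, each triangle lies in exactly two tetrahedra, the link of each edge is a cycle, and any two tetrahedra are joined by a chain of tetrahedra meeting consecutively in triangles.
From $f_2=2f_3$ and $\chi(K)=0$ we get
\begin{equation}\label{eq:f}
f_3(K)=f_1(K)-f_0(K),\qquad f_2(K)=2f_3(K).
\end{equation}

\subsection{Cup products on seven vertices}

Heawood's count needs only a nonzero cup product, not a surface.

\begin{lemma}\label{lem:seven}
Let $X$ be a simplicial complex with at most seven vertices, and suppose that $a\smile b\neq0$ for some $a,b\in H^1(X)$.
Then $X$ is a seven-vertex torus.
\end{lemma}

\begin{proof}
Among the $2$-cycles on which $a\smile b$ is nonzero, choose one, $z$, with the fewest triangles.
Let $Y$ be the union of these triangles.
No nonzero $2$-cycle of $Y$ is annihilated by $a\smile b$, since subtracting a suitable multiple of it from $z$ would cancel a triangle.
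Hence $\beta_2(Y)=1$, and $Y$ is connected because each component carries a nonzero $2$-cycle.
Classes of degree one have square zero, so $a$ and $b$ are linearly independent on $Y$.
Thus $\beta_1(Y)\ge2$ and $\chi(Y)\le0$.
Every edge of $Y$ lies in at least two triangles, so with $k=f_0(Y)\le 7$,
\[
0\ \ge\ \chi(Y)\ \ge\ k-\frac13f_1(Y)\ \ge\ k-\frac13\binom k2\ =\ \frac{k(7-k)}6\ \ge\ 0.
\]
Equality holds throughout.
Therefore $Y$ has $f$-vector $(7,21,14)$, and each edge lies in exactly two triangles.

Gluing the triangles of $Y$ along their edges only, we obtain a closed surface $\Sigma$, from which $Y$ arises by possibly identifying vertices.
It has the same $2$-cycles as $Y$, namely the multiples of $z$, so it is connected and orientable.
The product $a\smile b$ pulls back nontrivially, so $\Sigma$ is not a sphere and $f_0(\Sigma)-21+14\le 0$.
Hence no vertices are identified, and $Y=\Sigma$ is a torus.

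The complexes $X$ and $Y$ have the same complete graph, so $H_1(Y)\to H_1(X)$ is onto.
Suppose that a triangle $\tau$ of $X$ is not in $Y$.
Each component of $Y\setminus\partial\tau$ contains the interior of a triangle, and hence a vertex outside $\tau$.
These vertices are pairwise adjacent, so $\partial\tau$ does not separate $Y$.
It is therefore nonzero in $H_1(Y)\cong\Q^2$, but zero in $H_1(X)$.
This gives $\beta_1(X)\le1$, contradicting the independence of $a$ and $b$.
So $X$ and $Y$ have the same triangles.
A torus does not contain the boundary of a tetrahedron, and thus $X=Y$.
\end{proof}

\subsection{Duality for a vertex partition}

Call $U\subseteq V$ \emph{generating} if $H_1(K[U])\to H_1(K)$ is onto, or equivalently if $H^1(K)\to H^1(K[U])$ is injective.
A generating set has $\beta_1(K[U])\ge3$.
The next lemma is the duality step of~\cite{LLN}, combined with Lemma~\ref{lem:seven}.

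\begin{lemma}\label{lem:duality}
Let $V=U\sqcup W$ be a partition into nonempty sets.
\begin{enumerate}
\item[(a)] If $W$ is not generating and $|U|\le7$, then $K[U]$ is a seven-vertex torus.
\item[(b)] If $U$ and $W$ are both generating, then $\chi(K[U])\le c(K[U])+c(K[W])-4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $A=K[U]$ and $B=K[W]$.
The open set $|K|\setminus|B|$ deformation retracts onto $|A|$~\cite[Lemma~70.1]{Munkres}.
Poincar\'e duality for this open set~\cite[Theorem~3.35]{Hatcher} therefore identifies $H^1(K,B)$ with $H_2(A)$, compatibly with $H^1(K)\cong H_2(K)$.
The cohomology sequence of the pair $(K,B)$ becomes
\[
0\longrightarrow\widetilde H^0(B)\longrightarrow H_2(A)\xrightarrow{\ i_*\ }H_2(K)\cong H^1(K)\longrightarrow H^1(B),
\]
where $i$ is the inclusion.
In particular, $W$ is generating if and only if $i_*=0$.

In case (a), $i_*\ne0$, so some class in $H^2(K)$ restricts nontrivially to $A$.
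Since $H^2(T^3)$ is spanned by products of degree-one classes, one such product is nonzero on $A$, and Lemma~\ref{lem:seven} applies.

In case (b), $i_*=0$ gives $\beta_2(A)=c(B)-1$.
As $\beta_1(A)\ge3$, we obtain
\[
\chi(A)\le c(A)-\beta_1(A)+\beta_2(A)\le c(A)+c(B)-4.\qedhere
\]
\end{proof}

\subsection{Ruling out a pair of seven-vertex tori}

A double count shows that two tori cannot be joined by as few as $49$ edges.

\begin{proposition}\label{prop:generating}
If $|V|=14$, then every seven-element subset of $V$ is generating.
\end{proposition}

\begin{proof}
Let $V=U\sqcup W$ with $|U|=|W|=7$, and suppose that $W$ is not generating.
By Lemma~\ref{lem:duality}(a), $K[U]$ is a seven-vertex torus.
Then $\beta_1(K[U])=2$, so $U$ is not generating either, and $K[W]$ is also a seven-vertex torus.

Call an edge \emph{mixed} if it joins $U$ to $W$.
Let $e\le49$ be the number of mixed edges, and let $s$ be the number of tetrahedra with two vertices in each part.
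Every other tetrahedron contains exactly one of the $28$ triangles of the two tori, so $f_3(K)=56+s$.
On the other hand, \eqref{eq:f} gives $f_3(K)=(42+e)-14$.
Hence
\begin{equation}\label{eq:s}
s=e-28.
\end{equation}

We claim that the link of a mixed edge $uw$, with $u\in U$ and $w\in W$, meets both parts.
Otherwise, by symmetry, we may assume that it lies in $K[U]$.
It is then a cycle contained in the link of $u$ in the torus $K[U]$, so it equals that link.
Thus $uwx$ is a triangle for every $x\in U\setminus\{u\}$.
Replacing each edge $wx$ by the path $w,u,x$ shows that $H_1(K[U])\to H_1(K[U\cup\{w\}])$ is onto, so $U\cup\{w\}$ is not generating.
Its complement has only six vertices, contrary to Lemma~\ref{lem:duality}(a).
This proves the claim.

A cycle meeting both parts has at least two mixed edges.
So each mixed edge lies in at least two of the $s$ tetrahedra, and each of these tetrahedra has four mixed edges.
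Therefore $4s\ge2e$.
By \eqref{eq:s} this means $e\ge56$, which is impossible.
\end{proof}

\subsection{Counting components}

We charge each extra component of an induced subcomplex to one missing edge.

\begin{lemma}\label{lem:components}
Suppose that $|V|=14$, and let $q$ be the number of non-adjacent pairs of vertices.
Then
\[
D:=\sum_{|U|=7}\bigl(c(K[U])-1\bigr)\le126q.
\]
\end{lemma}

\begin{proof}
List the tetrahedra so that each one after the first shares a triangle with an earlier one, and order the vertices by first appearance.
The first four vertices are pairwise adjacent, and for each later vertex $v$ we can fix a set $N(v)$ of three neighbors that precede $v$.

The sum $D$ counts the pairs $(U,C)$ in which $C$ is a component of $K[U]$ not containing the first vertex $u$ of $U$.
Charge such a pair to $\{u,v\}$, where $v$ is the first vertex of $C$.
Then $u$ precedes $v$ and is not adjacent to it, so $v$ is not among the first four vertices.
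Moreover $U$ avoids $N(v)$, because a vertex of $U\cap N(v)$ would lie in $C$ and precede $v$.
Thus $U$ consists of $u$, $v$, and five of the nine vertices outside $\{u,v\}\cup N(v)$.
Since $U$ and $v$ determine $C$, each non-adjacent pair is charged at most $\binom95=126$ times.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}

We begin with the lower bound.

\begin{theorem}\label{thm:lower}
Every simplicial triangulation of $T^3$ has at least $15$ vertices.
\end{theorem}

\begin{proof}
Suppose that $K$ has at most $14$ vertices.
After stellar subdivisions of tetrahedra, we may assume that it has exactly $14$.
With $q$ and $D$ as in Lemma~\ref{lem:components}, equation \eqref{eq:f} gives
\[
f(K)=(14,\ 91-q,\ 154-2q,\ 77-q).
\]
A face with $j$ vertices is contained in $\binom{14-j}{7-j}$ seven-element sets.
For $j=1,2,3,4$ these numbers are $1716$, $792$, $330$, $120$, so
\[
\sum_{|U|=7}\chi(K[U])=1716\cdot14-792(91-q)+330(154-2q)-120(77-q)=252q-6468.
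\]
By Proposition~\ref{prop:generating}, Lemma~\ref{lem:duality}(b) applies to every seven-element set $U$ and its complement.
Adding these inequalities and using Lemma~\ref{lem:components}, we get
\[
\sum_{|U|=7}\chi(K[U])\le2D-2\binom{14}7\le252q-6864.
\]
The two displays contradict each other.
\end{proof}

For the upper bound we recall the construction of K\"uhnel and Lassmann~\cite{KL84,KL88}.
Take the standard triangulation of $\R^3$ by the tetrahedra
\[
\{x,\ x+e_i,\ x+e_i+e_j,\ x+e_1+e_2+e_3\},\qquad x\in\Z^3,\quad i\ne j,
\]
and let $\Lambda$ be the kernel of $\varphi\colon\Z^3\to\Z/15$, $\varphi(x)=x_1+2x_2+4x_3$.
The neighbors of the origin are the nonzero $0/1$-vectors and their negatives, on which $\varphi$ takes the distinct values $\pm1,\dots,\pm7$.
So $\varphi$ is injective on the vertices of every closed vertex star.
Consequently each simplex embeds in $\R^3/\Lambda$.
Two simplices with the same vertices modulo $\Lambda$ can be translated by $\Lambda$ to share a vertex, and then they coincide.
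Hence the torus $\R^3/\Lambda$ inherits a simplicial triangulation with $15$ vertices.
This completes the proof of Theorem~\ref{thm:A}.

\section{Other manifolds with the same cohomology}

The proof of Theorem~\ref{thm:lower} used only three properties of $T^3$: it is a closed connected orientable $3$-manifold, its first Betti number is at least three, and its second cohomology is spanned by products of degree-one classes.
Every manifold with these properties therefore needs at least $15$ vertices.
This includes all closed $3$-manifolds with the rational cohomology ring of $T^3$.

Lee, Lim, and Nevo conjecture that any simplicial complex with the cohomology ring of $T^d$ has at least $2^{d+1}-1$ vertices~\cite[Conjecture~4.1]{LLN}.
Lemma~\ref{lem:seven} gives the case $d=2$, and the preceding paragraph gives the case $d=3$ for closed $3$-manifolds.
Our argument does not cover arbitrary complexes for $d=3$, since it uses duality and the links of edges.

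\end{document}
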